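\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{\tfrac{\pi}{2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Absence of Hopf bifurcations without computer algebra]{A computer-free proof of the absence of Hopf bifurcations in dual phosphorylation networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sequential and distributive phosphorylation of a protein at two sites is a standard source of bistability in models of cell signalling. Feliu and Kaihnsa proved that, under mass-action kinetics, this mechanism has no Hopf bifurcations when three of its four intermediate complexes are retained, and Vassena recently settled the case of four intermediates. Both proofs use computer algebra to decide the signs of very large polynomials built from Hurwitz determinants. We give a short proof that can be checked by hand. It treats at once every choice of intermediates and of reverse reactions. A purely imaginary eigenvalue of the Jacobian would force a sum of eight explicit complex numbers to vanish, and we exhibit an open half-plane, bounded by a line through the origin, that contains this sum.

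\vskip 0.1in
\noindent
{\bf Keywords:} Dual phosphorylation, mass-action kinetics, Hopf bifurcation, purely imaginary eigenvalues, zero exclusion.

\medskip
\noindent
{\bf 2020 MSC:} 37N25, 34C23, 92C42, 92C45.
\end{abstract}

\maketitle

\section{Introduction}

Cells regulate many proteins by attaching and removing phosphate groups, and the dynamics of this regulation depend on the way in which the enzymes act. In a basic model, a kinase $K$ and a phosphatase $F$ modify two sites of a substrate in a fixed order, and each encounter modifies a single site. Writing $S_j$ for the substrate with $j$ phosphorylated sites, the network is
\begin{equation}\label{eq:full}
\begin{gathered}
S_0+K \rightleftharpoons KS_0 \longrightarrow S_1+K \rightleftharpoons KS_1 \longrightarrow S_2+K,\\
S_2+F \rightleftharpoons FS_2 \longrightarrow S_1+F \rightleftharpoons FS_1 \longrightarrow S_0+F.
\end{gathered}
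\end{equation}
With mass-action kinetics it can be bistable \cite{MHK,HR}. Its close relative, in which one encounter with the kinase modifies both sites, undergoes Hopf bifurcations \cite{SK,CMS}. Whether \eqref{eq:full} does so as well remained open for years.

Conradi, Feliu and Mincheva \cite{CFM} excluded Hopf bifurcations in irreversible versions of \eqref{eq:full} with two intermediates. Feliu and Kaihnsa \cite{FK} then considered three intermediates. Up to exchanging the enzymes, there are two such networks:
\begin{itemize}
\item The network without $FS_1$:
\begin{equation}\label{eq:G1}\tag{$\mathcal{G}_1$}
\begin{gathered}
S_0+K \rightleftharpoons KS_0 \longrightarrow S_1+K \rightleftharpoons KS_1 \longrightarrow S_2+K,\\
S_2+F \rightleftharpoons FS_2 \longrightarrow S_1+F \longrightarrow S_0+F.
\end{gathered}
\end{equation}
\item The network without $FS_2$:
\begin{equation}\label{eq:G2}\tag{$\mathcal{G}_2$}
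\begin{gathered}
S_0+K \rightleftharpoons KS_0 \longrightarrow S_1+K \rightleftharpoons KS_1 \longrightarrow S_2+K,\\
S_2+F \longrightarrow S_1+F \rightleftharpoons FS_1 \longrightarrow S_0+F.
\end{gathered}
\end{equation}
\end{itemize}
Their main result \cite[Theorem 4.1]{FK} is that neither network has a Hopf bifurcation, and that this stays true when any of the reversible reactions are made irreversible. The proof combines a network reduction theorem with a sign analysis of Hurwitz determinants. For \ref{eq:G1}, the analysis has eight subcases and takes about nine hours in \texttt{Maple}. More recently, Vassena \cite{V} excluded Hopf bifurcations in \eqref{eq:full} itself. That proof also follows the Routh--Hurwitz approach. It expands polynomials with tens of thousands of monomials, and relies on a positivity certificate found by a language model and verified in \texttt{MATLAB}.

Here we prove both results by one elementary argument (Theorem~\ref{thm:Hopf}). The contribution is the proof, which needs no Hurwitz determinants, no reduction theorem and no computer. Solving the eigenvalue equations for each enzyme separately leaves one scalar equation with eight terms (Proposition~\ref{prop:eq}). If a certain angle is at most $2\pi$, then all eight terms lie in one half-plane. If it exceeds $2\pi$, then three terms may leave the half-plane, but each of them is outweighed by one of the others.

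Some ingredients are borrowed. Describing the Jacobian by steady state concentrations and reaction rates is the idea behind Clarke's convex parameters \cite{Clarke}, which are also used in \cite{CFM,FK}. The pooled variables $[S_0]+[KS_0]$ and $[S_2]+[FS_2]$ appear in \cite{V}. Ruling out imaginary roots by locating the values of a polynomial in the complex plane is the zero exclusion method of robust control \cite{Barmish}, and playing phase against gain is familiar from the secant condition \cite{Thron}. No theorem from these works is needed below.

The paper has four further sections. Section~\ref{sec:background} fixes the networks and the notation. Section~\ref{sec:reduction} derives the scalar equation and states the estimates on its factors (Proposition~\ref{prop:est}). Section~\ref{sec:Hopf} deduces the theorem, and Section~\ref{sec:proof} proves the estimates.

\section{Background}\label{sec:background}

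We first describe the family of networks to be studied and the parameters attached to a steady state. We then record two facts about complex numbers.

\subsection{Reaction networks}\label{sec:networks}

Network \eqref{eq:full} consists of four \emph{steps}:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Step $j$ & Substrate $X$ & Product $X'$ & Enzyme $Z$ & Intermediate $Y$\\
\hline
1 & $S_0$ & $S_1$ & $K$ & $KS_0$\\
2 & $S_1$ & $S_2$ & $K$ & $KS_1$\\
3 & $S_2$ & $S_1$ & $F$ & $FS_2$\\
4 & $S_1$ & $S_0$ & $F$ & $FS_1$\\
\hline
\end{tabular}
\end{center}
By a \emph{dual phosphorylation network} we mean a network in which each of these steps, independently of the others, takes one of the forms
\[
X+Z\rightleftharpoons Y\longrightarrow X'+Z,\qquad
X+Z\longrightarrow Y\longrightarrow X'+Z,\qquad
X+Z\longrightarrow X'+Z.
\]
As in \cite{FK}, making a reversible reaction irreversible means passing from the first form to the second. The family thus contains \eqref{eq:full}, \ref{eq:G1}, \ref{eq:G2} and all their partly or fully irreversible versions. It is preserved by the \emph{symmetry} that exchanges $K$ with $F$, $S_0$ with $S_2$, step 1 with step 3, and step 2 with step 4.

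The kinetics are mass-action: the rate of a reaction is a positive constant times the product of the concentrations of its reactants. The total amounts of kinase, of phosphatase and of substrate are conserved. A Hopf bifurcation at a positive steady state requires the Jacobian to have an eigenvalue $i\omega$ with $\omega>0$. Dividing all rate constants by $\omega$ keeps the steady state and divides the Jacobian by $\omega$. It is therefore enough to exclude the eigenvalue $i$ for all rate constants.

\subsection{Steady state parameters}

Fix a positive steady state, and let $k,f,s_0,s_1,s_2$ be the concentrations of $K,F,S_0,S_1,S_2$ there. For step $j$, let $y_j$ be the concentration of the intermediate, $v_j>0$ the rate of the reaction that releases the product, and $r_j$ the rate of the reverse reaction $Y\to X+Z$. We set $y_j=0$ if there is no intermediate and $r_j=0$ if there is no reverse reaction. If there is an intermediate, it is formed at rate $v_j+r_j$.

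The pool of $S_0$ and $KS_0$ changes only when step 4 or step 1 releases its product. The same holds for the pool of $S_2$ and $FS_2$, with steps 2 and 3. Hence we may define
\[
\ell_K:=v_1=v_4,\qquad \ell_F:=v_3=v_2.
\]
The numbers $\tau_j:=y_j/(v_j+r_j)\geq0$ then satisfy
\begin{equation}\label{eq:tau}
\ell_K\tau_1\leq y_1,\qquad \ell_F\tau_2\leq y_2,\qquad \ell_F\tau_3\leq y_3,\qquad \ell_K\tau_4\leq y_4.
\end{equation}
The proof uses no other relation among the parameters, which is why the three forms of a step need not be distinguished.

\subsection{Arguments and half-planes}\label{sec:angles}

Let two nonzero complex numbers have arguments that differ by less than $\pi$. Then any linear combination of them with nonnegative coefficients, not both zero, is nonzero and has an argument between the two. We call this the \emph{betweenness} property.

For $\theta\in\R$, consider the real-linear function $h_\theta(w):=\Im(e^{-i\theta}w)$. If $w=|w|e^{i\alpha}$, then $h_\theta(w)=|w|\sin(\alpha-\theta)$. So $h_\theta(w)\geq0$ when $\theta\leq\alpha\leq\theta+\pi$, and $h_\theta(w)\geq-|w|$ always.

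\section{Reducing the eigenvalue problem to a scalar equation}\label{sec:reduction}

In this section we attach a few complex numbers to each enzyme and express the eigenvalue problem through them. Consider real numbers
\begin{equation}\label{eq:data}
k,s,\ell>0\quad\text{and}\quad y,y',\tau,\tau'\geq0\quad\text{with}\quad \ell\tau\leq y.
\end{equation}
Put $a:=1+i\tau$ and $a':=1+i\tau'$, and define
\begin{equation}\label{eq:def}
\begin{aligned}
E&:=ksa+(k+s)y, &\qquad N&:=\ell k+iE, &\qquad B&:=a'E+y'sa,\\
Q&:=\ell+iy+isa, & M&:=N+\ell s, & D&:=a'N+y'Q.
\end{aligned}
\end{equation}
Note that $N\neq0$, because $\Im N=\Re E>0$. We have the identities
\begin{equation}\label{eq:id}
N=kQ+isy,\qquad M=kQ+s(\ell+iy),\qquad ED-NB=yy'M.
\end{equation}
The first two are immediate. For the third, $ED-NB=y'(EQ-saN)$, and
\[
EQ-saN=E(\ell+iy)-\ell ksa=\ell(k+s)y+iyE=yM.
\]
A subscript $K$ or $F$ indicates that $(k,s,\ell,y,y',\tau,\tau')$ is taken to be
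\[
(k,s_0,\ell_K,y_1,y_2,\tau_1,\tau_2)\qquad\text{or}\qquad(f,s_2,\ell_F,y_3,y_4,\tau_3,\tau_4),
\]
respectively. By \eqref{eq:tau}, both choices satisfy \eqref{eq:data}.

\begin{proposition}\label{prop:eq}
If $i$ is an eigenvalue of the Jacobian at a positive steady state of a dual phosphorylation network, then the number
\begin{equation}\label{eq:chi}
\begin{aligned}
\chi:={}&s_1D_KD_F+y_2M_KD_F+y_4D_KM_F+\ell_KB_KN_F+\ell_FN_KB_F\\
&-\ell_K\ell_F\,(s_1y_1y_3+y_1E_F+y_3E_K)
\end{aligned}
\end{equation}
is zero.
\end{proposition}

\begin{proof}
Take an eigenvector, and write its entry for a species of concentration $x$ as $x\hat x$. The derivative of a mass-action rate along this vector is the rate itself times the sum of the $\hat x$ over the reactants. The row of the Jacobian for $KS_0$ therefore reads
\[
iy_1\hat y_1=(v_1+r_1)(\hat s_0+\hat k-\hat y_1).
\]
Treating the other intermediates in the same way, we get
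\begin{equation}\label{eq:lin1}
\begin{aligned}
(1+i\tau_1)\hat y_1&=\hat s_0+\hat k, &\qquad (1+i\tau_2)\hat y_2&=\hat s_1+\hat k,\\
(1+i\tau_3)\hat y_3&=\hat s_2+\hat f, & (1+i\tau_4)\hat y_4&=\hat s_1+\hat f.
\end{aligned}
\end{equation}
If step $j$ has no intermediate, then $\tau_j=0$ and we take \eqref{eq:lin1} as the definition of $\hat y_j$. In either case, the rate at which step $j$ releases its product has derivative $v_j\hat y_j$. So the two pools $p_0:=s_0\hat s_0+y_1\hat y_1$ and $p_2:=s_2\hat s_2+y_3\hat y_3$ obey
\begin{equation}\label{eq:lin2}
ip_0=\ell_K(\hat y_4-\hat y_1),\qquad ip_2=\ell_F(\hat y_2-\hat y_3).
\end{equation}
As the eigenvalue is nonzero, the three conserved linear forms vanish on the eigenvector:
\begin{gather}
k\hat k+y_1\hat y_1+y_2\hat y_2=0,\qquad f\hat f+y_3\hat y_3+y_4\hat y_4=0,\label{eq:lin3}\\
s_1\hat s_1+(p_0+y_2\hat y_2)+(p_2+y_4\hat y_4)=0.\label{eq:lin4}
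\end{gather}

We solve for the kinase variables, omitting the subscript $K$. After substituting $\hat s_0=a\hat y_1-\hat k$, the first equations of \eqref{eq:lin2} and \eqref{eq:lin3} become
\[
Q\hat y_1-is\hat k=\ell\hat y_4,\qquad y\hat y_1+k\hat k=-y'\hat y_2.
\]
This system in $\hat y_1,\hat k$ has determinant $kQ+isy=N$, so
\begin{equation}\label{eq:solve}
N\hat y_1=\ell k\hat y_4-isy'\hat y_2,\qquad N\hat k=-\ell y\hat y_4-y'Q\hat y_2.
\end{equation}
Inserting this into $\hat s_1=a'\hat y_2-\hat k$ and $ip_0=\ell(\hat y_4-\hat y_1)$ gives
\[
N\hat s_1=D\hat y_2+\ell y\hat y_4,\qquad N(p_0+y'\hat y_2)=y'M\hat y_2+\ell E\hat y_4.
\]
The symmetric formulas hold for the phosphatase. Together with \eqref{eq:lin4}, they yield
\[
\begin{bmatrix}
D_K&\ell_Ky_1&-N_K\\
\ell_Fy_3&D_F&-N_F\\
C_2&C_4&s_1
\end{bmatrix}
\begin{bmatrix}\hat y_2\\ \hat y_4\\ \hat s_1\end{bmatrix}=0,
\qquad
C_2:=\frac{y_2M_K}{N_K}+\frac{\ell_FE_F}{N_F},\quad
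C_4:=\frac{y_4M_F}{N_F}+\frac{\ell_KE_K}{N_K}.
\]
If $\hat y_2=\hat y_4=\hat s_1=0$, then \eqref{eq:solve}, its symmetric version and \eqref{eq:lin1} make the whole eigenvector zero. Hence the determinant of the matrix vanishes. Along the last row, it expands as
\[
s_1(D_KD_F-\ell_K\ell_Fy_1y_3)+C_2(N_KD_F-\ell_Ky_1N_F)+C_4(D_KN_F-\ell_Fy_3N_K).
\]
On multiplying out, two terms keep the denominator $N_K$. By \eqref{eq:id}, their sum is
\[
\ell_KN_F\,\frac{E_KD_K-y_1y_2M_K}{N_K}=\ell_KB_KN_F.
\]
Likewise, the two terms that keep the denominator $N_F$ add up to $\ell_FN_KB_F$. The remaining six terms are the other terms of \eqref{eq:chi}, so the determinant is $\chi$.
\end{proof}

The next proposition contains all that we need to know about the factors in \eqref{eq:chi}. It concerns one enzyme at a time, and its proof is postponed to Section~\ref{sec:proof}.

\begin{proposition}\label{prop:est}
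Assume \eqref{eq:data}. The numbers $E,M,N,B,D$ are nonzero, and their respective arguments $\eps,\mu,\nu,\beta,\delta\in[0,2\pi)$ satisfy:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=3pt]
\item $\eps<\hp$, \quad $\eps<\mu\leq\nu<\eps+\hp$, \quad and \quad $\eps\leq\beta<\eps+\hp$.
\item $\mu\leq\delta<\beta+\hp$ \quad and \quad $|\delta-\nu|<\hp$.
\item $\delta\leq\hp+\arctan(s/\ell)+\arctan\tau'$.
\item $|D|\cos(\delta-\nu)\geq\max\big\{y(s+y'),\ \tfrac34|E|\big\}$.
\item If $\delta>\pi$, then $\tau'|M|\cos(\nu-\mu)\geq3\ell y$.
\end{enumerate}
\end{proposition}

\section{Dual phosphorylation networks with any number of intermediates}\label{sec:Hopf}

We can now state and prove the main theorem.

\begin{theorem}\label{thm:Hopf}
For every dual phosphorylation network, all rate constants and every positive steady state, the Jacobian has no nonzero purely imaginary eigenvalue. In particular, there is no Hopf bifurcation in \ref{eq:G1}, in \ref{eq:G2}, in \eqref{eq:full}, or in any network obtained from these by making reversible reactions irreversible.
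\end{theorem}

By Section~\ref{sec:networks} and Proposition~\ref{prop:eq}, it suffices to find an angle $\theta$ with $h_\theta(\chi)>0$. The rest of this section does so. The labels (a)--(e) refer to Proposition~\ref{prop:est}.

\medskip
\noindent
\textit{\textbf{The eight terms.}}
We name the terms of $\chi$ and list an argument for each. Arguments are added as real numbers, without reduction modulo $2\pi$. Terms other than $T_0,T_3,T_4$ may be zero, which does no harm.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l||l|l|}
\hline
\textbf{Term}&\textbf{Argument}&\textbf{Term}&\textbf{Argument}\\
\hline
$T_0=s_1D_KD_F$ & $\alpha_0=\delta_K+\delta_F$ & $R_0=-\ell_K\ell_Fs_1y_1y_3$ & $\pi$\\
$T_1=y_2M_KD_F$ & $\alpha_1=\mu_K+\delta_F$ & $R_1=-\ell_K\ell_Fy_1E_F$ & $\pi+\eps_F$\\
$T_2=y_4D_KM_F$ & $\alpha_2=\delta_K+\mu_F$ & $R_2=-\ell_K\ell_Fy_3E_K$ & $\pi+\eps_K$\\
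$T_3=\ell_KB_KN_F$ & $\alpha_3=\beta_K+\nu_F$ & &\\
$T_4=\ell_FN_KB_F$ & $\alpha_4=\nu_K+\beta_F$ & &\\
\hline
\end{tabular}
\end{center}
Let $\varphi_K:=\delta_K-\nu_K$ and $\varphi_F:=\delta_F-\nu_F$, which lie in $(-\hp,\hp)$ by (b), and put
\[
\eta:=\eps_K+\eps_F,\qquad \rho:=\min\{\delta_K+\nu_F,\ \nu_K+\delta_F\}-\hp.
\]
Then $\eta<\pi$ and
\begin{equation}\label{eq:gap}
\alpha_0-\rho=\hp+\max\{\varphi_K,\varphi_F\}<\pi.
\end{equation}
By (a) and (b), every $\alpha_j$ exceeds $\eta$, and
\[
\alpha_0\geq\alpha_1>\nu_K-\hp+\delta_F\geq\rho,\qquad
\eta+\pi>\alpha_3>\delta_K-\hp+\nu_F\geq\rho.
\]
By symmetry, the same bounds hold for $\alpha_2$ and $\alpha_4$, respectively. Consequently, whenever
\begin{equation}\label{eq:theta}
\max\{\eta,\alpha_0-\pi\}\leq\theta\leq\max\{\eta,\rho\},
\end{equation}
we have $\alpha_0,\alpha_1,\alpha_2\in(\theta,\theta+\pi]$ and $\alpha_3,\alpha_4\in(\theta,\theta+\pi)$. For such $\theta$,
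\begin{equation}\label{eq:T}
h_\theta(T_0),\ h_\theta(T_1),\ h_\theta(T_2)\geq0\qquad\text{and}\qquad h_\theta(T_3),\ h_\theta(T_4)>0.
\end{equation}

\medskip
\noindent
\textit{\textbf{Case 1: $\alpha_0\leq2\pi$.}}
Take $\theta=\max\{\eta,\alpha_0-\pi\}$, which satisfies \eqref{eq:theta} by \eqref{eq:gap}. Since $\eta\leq\theta\leq\pi$, the arguments of $R_0,R_1,R_2$ lie in $[\pi,\pi+\eta]\subseteq[\theta,\theta+\pi]$. Thus $h_\theta(R_j)\geq0$ for $j=0,1,2$, and \eqref{eq:T} gives $h_\theta(\chi)>0$.

\medskip
\noindent
\textit{\textbf{Case 2: $\alpha_0>2\pi$.}}
Take $\theta=\rho$. By \eqref{eq:gap} we have $\rho>\alpha_0-\pi>\pi>\eta$, so \eqref{eq:theta} holds. In view of \eqref{eq:T}, it remains to prove that $h_\rho(T_j+R_j)\geq0$ for $j=0,1,2$.

\smallskip
\noindent
\textit{The pair $T_0,R_0$.} Applying (c) to both enzymes, we find
\[
\big(\arctan(s_0/\ell_K)+\arctan(s_2/\ell_F)\big)+\big(\arctan\tau_2+\arctan\tau_4\big)>\pi.
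\]
One of the two brackets exceeds $\hp$, so $s_0s_2>\ell_K\ell_F$ or $\tau_2\tau_4>1$. In the latter event, $y_2y_4>\ell_K\ell_F$ by \eqref{eq:tau}. Either way $(s_0+y_2)(s_2+y_4)>\ell_K\ell_F$. Now \eqref{eq:gap} and (d) give
\begin{align*}
h_\rho(T_0)&=s_1|D_K||D_F|\cos\big(\max\{\varphi_K,\varphi_F\}\big)
\geq s_1\cdot|D_K|\cos\varphi_K\cdot|D_F|\cos\varphi_F\\
&\geq s_1y_1y_3(s_0+y_2)(s_2+y_4)\geq|R_0|.
\end{align*}

\smallskip
\noindent
\textit{The pair $T_1,R_1$.} If $\delta_K\leq\pi$, then by (a)
\[
\rho\leq\delta_K+\nu_F-\hp<\pi+\eps_F<\rho+\pi.
\]
So $h_\rho(R_1)\geq0$, and \eqref{eq:T} completes this subcase.

If $\delta_K>\pi$, then $\varphi_K>0$, because $\nu_K<\pi$. Put $t:=\varphi_F-\min\{\varphi_K,\varphi_F\}$ and $\psi:=\nu_K-\mu_K$. Then $0\leq t\leq|\varphi_F|$ and $0\leq\psi<\hp$, and $\alpha_1-\rho=\hp+t-\psi$. Hence
\[
\sin(\alpha_1-\rho)=\cos(t-\psi)\geq\cos t\cos\psi\geq\cos\varphi_F\cos\psi.
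\]
Using $y_2\geq\ell_F\tau_2$, then (e) for the kinase and (d) for the phosphatase, we obtain
\[
h_\rho(T_1)\geq\ell_F\cdot\tau_2|M_K|\cos\psi\cdot|D_F|\cos\varphi_F
\geq\ell_F\cdot3\ell_Ky_1\cdot\tfrac34|E_F|\geq|R_1|.
\]

The pair $T_2,R_2$ is the image of $T_1,R_1$ under the symmetry, which fixes $\rho$. Therefore $h_\rho(\chi)>0$, and Theorem~\ref{thm:Hopf} is proved. \qed

\section{Proof of Proposition~\ref{prop:est}}\label{sec:proof}

We treat first the numbers $E,M,N,B$, then the argument of $D$, and finally the two lower bounds. Write $E=E_0+iE_1$, where
\[
E_0=ks+(k+s)y>0,\qquad E_1=ks\tau\geq0.
\]
The inequality of arithmetic and geometric means gives $E_0^2\geq4ks(k+s)y$, and also $E_0^2\geq(k+s)^2y^2\geq4ksy^2$. Since $\ell E_1\leq ksy$ by \eqref{eq:data}, it follows that
\begin{equation}\label{eq:amgm}
E_0^2\geq4\ell(k+s)E_1\qquad\text{and}\qquad E_0^2\geq4\ell yE_1.
\end{equation}

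\medskip
\noindent
\textbf{Step 1. Proof of (a).}
Clearly $0\leq\eps<\hp$. The quotients $N/E$ and $M/E$ have the form $i+\ell c/E$, with $c=k$ and $c=k+s$. Their real parts are positive, and by \eqref{eq:amgm} their imaginary parts satisfy
\begin{equation}\label{eq:34}
1-\frac{\ell cE_1}{|E|^2}\geq\frac34.
\end{equation}
So $\mu,\nu\in(\eps,\eps+\hp)$. As $M-N$ is a positive real number and $\Im N>0$, we have $\mu\leq\nu$.

The number $a\overline E=ks|a|^2+(k+s)ya$ has positive real part and nonnegative imaginary part. The same is then true of $a/E$ and of $B/E=a'+y'sa/E$. Hence $\eps\leq\beta<\eps+\hp$.

\medskip
\noindent
\textbf{Step 2. Proof of (b) and (c).}
Since $\Im Q=s+y>0$, the argument $q$ of $Q$ lies in $(0,\pi)$. We apply betweenness (Section~\ref{sec:angles}) to the sums in \eqref{eq:def} and \eqref{eq:id}.
\begin{itemize}[itemsep=2pt]
\item From $N=kQ+isy$, the angle $\nu$ lies between $q$ and $\hp$. In particular,
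\begin{equation}\label{eq:q}
|q-\nu|\leq|q-\hp|<\hp.
\end{equation}
\item From $Q=(\ell+iy)+isa$ and $\arg(\ell+iy)<\hp\leq\arg(isa)<\pi$, we get $\arg(\ell+iy)\leq q$. Then $M=kQ+s(\ell+iy)$ gives $\mu\leq q$.
\item In $D=a'N+y'Q$, the arguments $\nu+\arctan\tau'$ and $q$ are both at least $\mu$, and both lie in $(\nu-\hp,\nu+\hp)$. So $D\neq0$ and $\delta$ lies between them. Thus $\mu\leq\delta$ and $|\delta-\nu|<\hp$.
\end{itemize}
The first and last items also show that $\delta\leq\max\{q,\hp\}+\arctan\tau'$. Moreover,
\[
-\Re Q=s\tau-\ell\leq sy/\ell\leq(s/\ell)\Im Q,
\]
so $q\leq\hp+\arctan(s/\ell)$. This proves (c).

It remains to compare $\delta$ with $\beta$. With $U:=ka'+y'$, the definitions give
\[
D=iB+\ell U+iyy',\qquad B=saU+(k+s)ya'.
\]
Therefore
\[
\Re(D\overline B)=\ell s|U|^2+\ell(k+s)y\,\big(k|a'|^2+y'\big)+yy'\Im B>0,
\]
where $\Im B\geq0$ by (a). So $\cos(\delta-\beta)>0$. We already know that $\beta-\hp<\eps<\delta<\tfrac{3\pi}{2}$, hence $\delta-\beta\in(-\hp,\tfrac{3\pi}{2})$. It follows that $\delta-\beta<\hp$, which completes (b).

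\medskip
\noindent
\textbf{Step 3. Proof of (d) and (e).}
By \eqref{eq:q}, we have $|Q|\cos(q-\nu)\geq|Q|\cos(q-\hp)=\Im Q\geq y$. Hence
\[
|D|\cos(\delta-\nu)=\frac{\Re(D\overline N)}{|N|}=|N|+y'|Q|\cos(q-\nu)\geq|N|+yy'.
\]
Now $|N|\geq\Im N=E_0\geq sy$, and $|N|\geq\tfrac34|E|$ by \eqref{eq:34}. This proves (d).

For (e), we use $\Re N\geq-E_1$, $|N|\geq E_0$ and \eqref{eq:amgm} to get
\[
|M|\cos(\nu-\mu)=\frac{\Re(M\overline N)}{|N|}=|N|+\frac{\ell s\Re N}{|N|}\geq E_0-\frac{\ell sE_1}{E_0}\geq\frac34E_0.
\]
If $\delta>\pi$, then
\[
0>\Im D=E_0+\tau'\Re N+y'\Im Q\geq E_0-\tau'E_1.
\]
So $E_1>0$, and $\tau'E_0>E_0^2/E_1\geq4\ell y$ by \eqref{eq:amgm}. Combining the two estimates gives $\tau'|M|\cos(\nu-\mu)\geq3\ell y$, as claimed. \qed

\end{document}
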